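\documentclass{article}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\lb}{\lambda}
\newcommand{\p}{\partial}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}

\title{Relaxation spectrum of the incremental model for bacteria proliferation}
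\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the long time behaviour of the incremental, or adder, model of cell division with a linear growth rate and a self-similar fragmentation kernel $\mu$. Its spectrum can be computed exactly and does not depend on the division rate. In a half-plane limited only by the tails of the coefficients and by the singular part of $\mu$, it consists of the numbers $\zeta-j$, where $\int z^\zeta\mu(\mathrm dz)=1$ and $j$ is a nonnegative integer. The solutions have a corresponding asymptotic expansion in weighted total variation. We deduce the exact rate of convergence to the steady distribution, or to the periodic regime for equal mitosis, for every kernel and with no smoothness or boundedness assumption on the division rate. The method also gives the spectrum for affine size controls and for randomly switching growth rates.
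\end{abstract}

\noindent{\bf AMS Class. No.} Primary: 35Q92, 35B40, 35P05; Secondary: 45K05, 47D06, 60K05, 92D25

\section*{Introduction}

A culture started from a few bacteria is synchronised at first, and only gradually approaches a steady distribution. How fast this happens, and which features of the cell cycle set the pace, are basic questions in structured population dynamics, not least because division rates are calibrated on samples assumed to be at equilibrium~\cite{DOR}. We answer them for the incremental model~\cite{Hall,TA}, in which a cell divides according to the size it has gained since birth. Let $a$ be this increment and $x$ the size. With the linear growth rate $g(x)=x$, the density of cells on $X=\{(a,x):0\leq a<x\}$ solves
\begin{equation}\label{pde}
\left\{
\begin{aligned}
&\p_t n+\p_a(xn)+\p_x(xn)+xB(a)n=0,\\
&n(t,0,x)=\int_0^1\int_0^{x/z}B(a)\,n\Big(t,a,\frac xz\Big)\diff a\,\frac{\mu(\mathrm dz)}{z^2},\qquad n(0)=n^0 .
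\end{aligned}
\right.
\end{equation}
Here $B$ is the division rate per unit of size, and $\mu$ counts the daughters according to the fraction of the mother they receive. Equal mitosis is the case $\mu=2\delta_{1/2}$.

Steady distributions were constructed by Hall, Wake and Gandar~\cite{Hall} for bounded sizes, and by Gabriel and Martin~\cite{GM} without this restriction. The latter conjectured that solutions converge to the steady distribution when $\mu$ has a density, and to a periodic regime for equal mitosis, as happens in the size-structured equation~\cite{BDG,GM2}. Using Harris' theorem, Madrid~\cite{Madrid} proved exponential convergence, at an unspecified rate, when $B$ lies between two positive constants and $\mu$ has a continuous positive density. His criterion also applies to more general growth rates. Pich\'or and Rudnicki~\cite{PR} obtained convergence for equal mitosis and bounded sizes under a condition which excludes $g(x)=x$. On the physical side, Jafarpour~\cite{Jaf} found, by approximate calculations and simulations, that the damping of the oscillations is insensitive to the noise in the timing of division. We prove that for~\eqref{pde} this insensitivity is exact, and that it holds for all the eigenvalues.

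\medskip

We assume that $\mu$ is a finite positive measure on $(0,1)$ which conserves mass:
\begin{equation}\label{mass}
m(1)=1,\qquad\text{where}\quad m(\lb)=\int_0^1z^\lb\,\mu(\mathrm dz).
\end{equation}
The rate $B$ is nonnegative and locally integrable on $[0,\infty)$. We set $\Psi(a)=\exp(-\int_0^aB)$ and $\Phi=B\Psi$, and we assume as in~\cite{GM} that
\begin{equation}\label{tail}
k_*:=\sup\{k\geq0:\ \Psi(a)=O(a^{-k})\text{ as }a\to\infty\}>0 .
\end{equation}
The increment at division is a random variable $A$ with density $\Phi$. Its moments $\alpha_k=\E A^k$ are finite for $k<k_*$ and infinite for $k>k_*$. No condition is placed on the supports of $B$ and $\mu$.

Let $Z$ have law $z\mu(\mathrm dz)$, and let $\nu$ be the law of $\xi=-\log Z$. Then $\E\,\e^{(1-\lb)\xi}=m(\lb)$, and $\ell=\E\,\xi$ is finite. The closed subgroup $\Gamma$ of $\R$ generated by the support of $\nu$ is either $\R$ or $h\Z$ with $h>0$. We denote by $\cL$ the Lebesgue measure in the first case, and $h$ times the counting measure of $\Gamma$ in the second. We call $r>0$ \emph{admissible} if $m(1-r)<\infty$ and, for some convolution power of $\e^{ru}\nu(\mathrm du)$, the part singular with respect to $\cL$ has mass less than $1$. The admissible numbers form an interval starting from $0$. Let $r_*$ be its supremum, with $r_*=0$ if it is empty. If $\mu$ has a density or $\Gamma=h\Z$, then $r_*=\sup\{r:m(1-r)<\infty\}\geq1$, and $r_*=\infty$ when in addition $\mu$ vanishes near $0$.

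The relevant exponents form the set
\begin{equation}\label{Lambda}
\Lambda=\{\lb\in\mathbb C:\ \Re\lb>1-r_*\ \text{ and }\ m(\lb+j)=1\text{ for some }j\in\N\},\qquad\N=\{0,1,2,\dots\}.
\end{equation}
\emph{It does not involve $B$.} Since $|m(\zeta)|<1$ for $\Re\zeta>1$, the equality $m(\lb+j)=1$ forces $\Re\lb\leq1-j$. We let $d(\lb)$ be the sum over $j$ of the orders of $\lb+j$ as a zero of $1-m$. We write $\Lambda_r$ for the set of $\lb\in\Lambda$ with $\Re\lb>1-r$, with the further restriction $0\leq\Im\lb<2\pi/h$ when $\Gamma=h\Z$.

For a weight $\varphi$ and a measure $n$ we put $\|n\|_\varphi=\int\varphi\diff|n|$. Given $0<r<k<k_*$, we work in the space $\cM_W$ of complex measures on $X$ with $\|n\|_W<\infty$, where
\begin{equation}\label{W}
W(a,x)=x^{1-r}\,\E\big[(1+x-a+A)^k\,\big|\,A>a\big]\ \geq\ x .
\end{equation}
If $B$ is bounded below at infinity, $W$ is comparable to $x^{1-r}(1+x)^k$. The solution of~\eqref{pde}, constructed in Section~\ref{sec:reduction}, is denoted by $n(t)=S_tn^0$. Our main result is the following.

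\begin{theorem}\label{main}
Assume~\eqref{mass} and~\eqref{tail}. Let $0<r<r_*$ and $r<k<k_*$, and suppose that no point of $\Lambda$ has real part $1-r$. Then $\Lambda_r$ is finite, and for all $n^0\in\cM_W$ and $t\geq0$
\begin{equation}\label{expansion}
\Big\|S_tn^0-\sum_{\lb\in\Lambda_r}\ \sum_{0\leq i<d(\lb)}t^i\e^{\lb t}P_{\lb,i}(t)\,n^0\Big\|_W\leq C\,\e^{(1-r)t}\|n^0\|_W .
\end{equation}
The operators $P_{\lb,i}(t)$ are bounded on $\cM_W$ uniformly in $t$. They have finite rank and do not depend on $t$ if $\Gamma=\R$, and they are $h$-periodic if $\Gamma=h\Z$. The resolvent $\int_0^\infty\e^{-\lb t}S_t\diff t$ extends meromorphically to $\{\Re\lb>1-r\}$, and its poles are exactly the points of $\Lambda$ in this half-plane.
\end{theorem}

Thus the division rate shapes the modes but has no effect on their frequencies or damping rates. If $r_*=\infty$ and $\Psi$ decays faster than any power, the expansion holds to every order.

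To describe the leading term, let $T$ be the operator of~\cite{GM}, which maps the law of $s$ to that of $Z(s+A)$, the three variables being independent. The iterates of any probability measure converge weakly to the law of $\sum_{i\geq1}Z_1\cdots Z_iA_i$ (see~\cite{Vervaat}), which has a density $f=Tf$. Set $N(a,x)=\Psi(a)f(x-a)/x^2$, and define $n_\infty(t)$ by
\begin{equation}\label{ninfty}
\langle n_\infty(t),\varphi\rangle=\frac{\e^t}{\ell}\int_Xx_0\,n^0(\mathrm da_0,\mathrm dx_0)\int_\Gamma\Big[x\int_0^x\varphi(a,x)N(a,x)\diff a\Big]_{x=x_0\e^{t+u}}\cL(\mathrm du).
\end{equation}
If $\Gamma=\R$, this reads $n_\infty(t)=\ell^{-1}\langle n^0,x\rangle\,\e^tN$. If $\Gamma=h\Z$, then $\e^{-t}n_\infty(t)$ is $h$-periodic, and for equal mitosis its Fourier series is the limit proposed in~\cite{GM}.

\begin{theorem}\label{rate}
Assume~\eqref{mass} and~\eqref{tail}, and set, with $\inf\emptyset=\infty$,
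\[
\gamma=\min\{1,\ k_*,\ r_*,\ \kappa\},\qquad\kappa=\inf\{1-\Re\zeta:\ m(\zeta)=1,\ 0<\Re\zeta<1\}.
\]
\begin{enumerate}
\item[(i)] If $0<r<\gamma$ and $r<k<\min(1,k_*)$, then $\e^{-t}\|n(t)-n_\infty(t)\|_W\leq C\e^{-rt}\|n^0\|_W$. Moreover $\gamma>0$ if and only if some convolution power of $\nu$ is not singular with respect to $\cL$.
\item[(ii)] If $r>\gamma$, there is a single newborn cell $n^0=\delta_{(0,s)}$ for which $\e^{-t}\|n(t)-n_\infty(t)\|_x$ is not $O(\e^{-rt})$.
\item[(iii)] For every $\mu$ and every $n^0\in\mathrm L^1(X,x\diff a\diff x)$, we have $\e^{-t}\|n(t)-n_\infty(t)\|_x\to0$.
\end{enumerate}
\end{theorem}

In particular both conjectures of~\cite{GM} hold, with optimal rates. For equal mitosis, $\Lambda=\{1-j+2\ii\pi n/\log2:j\in\N,\ n\in\Z\}$ and $\gamma=\min(1,k_*)$. For a kernel with a density, $\gamma=\min(1,k_*,\kappa)$. For the budding kernel $\delta_\theta+\delta_{1-\theta}$ with $\log\theta/\log(1-\theta)$ irrational, $\gamma=0$ and only~(iii) remains.

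The proof rests on the fact that the birth size of a daughter is an affine function of that of her mother. The first moments of the birth size therefore solve a triangular system of scalar renewal equations, and we show that everything else decays. Several ingredients are classical. The roots of $m=1$ govern fragmentation trees~\cite{JN}, and shifted roots appear in the Mellin analysis of self-similar fragmentations~\cite{BG} and of digital trees~\cite{FR}, which correspond to exponential or gamma distributed increments. The gain obtained from vanishing moments is that of Zolotarev's metrics~\cite{Zol}, and we combine it with a two-norm estimate in the spirit of~\cite{ITM}. The scalar expansion of Lemma~\ref{scalar} is of a well known type~\cite{Stone,GLS}.

\medskip

Section~\ref{sec:reduction} rewrites~\eqref{pde} as a renewal equation for the newborn cells. Section~\ref{sec:spectral} solves it and proves Theorem~\ref{main}. Section~\ref{sec:longtime} contains the proof of Theorem~\ref{rate} and the extensions to other size controls and to variable growth rates. Section~\ref{sec:discussion} comments on the scope of the results.

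\section{Transformation into a renewal equation}\label{sec:reduction}

Two quantities are constant during the life of a cell: its birth size $s=x-a$ and the label $w=t-\log x$. The cell $(w,s)$ is born at time $w+\log s$. If it divides at increment $A$, a daughter which receives the fraction $\e^{-\xi}$ has coordinates $(w+\xi,\e^{-\xi}(s+A))$.

We count each cell with the weight $\e^{-t}x=\e^{-w}$, which turns $\mu$ into $\nu$. Put $\rho(t)=\e^{-t}x\,n(t)$ and $\rho^0=xn^0$, and let $G(\mathrm dw,\mathrm ds)$ be the weighted number of cells born after time $0$. Integrating~\eqref{pde} along the characteristics gives
\begin{equation}\label{mild}
\rho(t)=\rho^{\rm in}(t)+\cT_tG,\qquad G=G_1+KG,
\end{equation}
where, with $a_t=a+x(\e^t-1)$ and with $A$ and $\xi$ independent,
\begin{align*}
\langle\rho^{\rm in}(t),\varphi\rangle&=\int\varphi(a_t,x\e^t)\,\frac{\Psi(a_t)}{\Psi(a)}\,\rho^0(\mathrm da,\mathrm dx),\\
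\langle\cT_tG,\varphi\rangle&=\int\varphi(\e^{t-w}-s,\e^{t-w})\,\Psi(\e^{t-w}-s)\,\1_{\{w+\log s\leq t\}}\,G(\mathrm dw,\mathrm ds),\\
\langle G_1,F\rangle&=\int\E\big[F\big(\xi-\log x,\e^{-\xi}(x-a+A)\big)\,\big|\,A>a\big]\,\rho^0(\mathrm da,\mathrm dx),\\
\langle KG,F\rangle&=\int\E\big[F\big(w+\xi,\e^{-\xi}(s+A)\big)\big]\,G(\mathrm dw,\mathrm ds).
\end{align*}
As in~\cite{DGMT}, we take~\eqref{mild} as the definition of a solution, and we solve it by summing over the generations: $G=\sum_{n\geq0}K^nG_1$. This defines $S_tn^0$ whenever $\|n^0\|_x<\infty$.

Let $(A_n)$ and $(\xi_n)$ be independent copies of $A$ and $\xi$, and let $L_n=\xi_1+\dots+\xi_n$. The operator $K$ is the transition operator of the chain $w_{n+1}=w_n+\xi_{n+1}$, $s_{n+1}=\e^{-\xi_{n+1}}(s_n+A_{n+1})$. The birth times $t_n=w_n+\log s_n$ satisfy
\begin{equation}\label{times}
\e^{t_{n+1}}=\e^{t_n}+A_{n+1}\e^{w_n},
\end{equation}
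so they increase to infinity almost surely.

\begin{lem}\label{wellposed}
The family $(S_t)$ is a positive semigroup, and $\|S_tn^0\|_x\leq\e^t\|n^0\|_x$. If $\int x\log(2+x)\diff|n^0|<\infty$, the series $G$ is the only solution of $G=G_1+KG$ which is finite on all the sets $\{w+\log s\leq t\}$.
\end{lem}

\begin{proof}
When $\rho^0$ is a probability measure, $\rho(t)$ is the law of a tagged cell which grows at speed $x$ and jumps at rate $xB(a)$ to $(0,Zx)$. This Markov process does not explode, by~\eqref{times}, and the first assertion follows.

Start it from size $x$. The expected number of $n$ with $w_n\leq t$ is $O(1+t+\log^+x)$. Once $w_n>t$, each step makes $t_{n+1}>t$ with probability at least $\Psi(1)$. Hence $G$ is finite on $\{w+\log s\leq t\}$. The difference $G'$ of two such solutions satisfies $G'=K^nG'$, so its variation on this set is at most $\int\P_{w,s}(t_n\leq t)\diff|G'|$. This tends to $0$ by dominated convergence.
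\end{proof}

From now on we fix $0<r<k<k_*$ with $r\notin\N$ and $m(1-r)<\infty$. These conditions hold in Theorem~\ref{main}, because $1-j\in\Lambda$ for every integer $0\leq j<r_*$. Let $p$ be the integer such that $p-1<k\leq p$. Let $V=W/x$, so that $\|n(t)\|_W=\e^t\|\rho(t)\|_V$, and let $\cE$ be the space of measures on $\R\times(0,\infty)$ for which
\[
\|G\|=\int\e^{rw}(1+s)^k\diff|G|<\infty .
\]
For $0\leq l<p$, the $l$-th moment of $G$ is the measure $M_lG(\mathrm dw)=\int s^l\,G(\mathrm dw,\mathrm ds)$ on $\R$. We put $b_l=M_lG_1$.

\begin{lem}\label{bounds}
The operator $K$ is bounded on $\cE$, and
\[
\|\cT_tG\|_V\leq C\e^{-rt}\|G\|\quad(t\in\R),\qquad\|\rho^{\rm in}(t)\|_V\leq\e^{-rt}\|n^0\|_W,\qquad\|G_1\|\leq C\|n^0\|_W .
\]
In particular $\int\e^{ru}\diff|b_l|\leq C\|n^0\|_W$. Furthermore, if $l\leq r'<r$ and $i\in\N$,
\begin{equation}\label{bl}
\int(1+|u|)^i\,\e^{r'u}\,|b_l|(\mathrm du)\leq C\|n^0\|_W .
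\end{equation}
\end{lem}

\begin{proof}
Since $\xi\geq0$ and $\E\,\e^{r\xi}=m(1-r)$, we have $\|KG\|\leq m(1-r)\,\E(1+A)^k\|G\|$ and $\|G_1\|\leq m(1-r)\|n^0\|_W$. The bounds on $\cT_tG$ and $\rho^{\rm in}$ follow from
\[
\Psi(a)V(a,x)=x^{-r}\,\E\big[(1+s+A)^k\1_{\{A>a\}}\big],\qquad x^{-r}=\e^{r(w-t)}.
\]
For~\eqref{bl}, the division size $y=x-a+A$ is at least $x$, and $0<r-r'<k-l$. Hence $(1+|\log x|)^ix^{-r'}y^l\leq Cx^{-r}(1+y)^k$. It remains to note that $\E[(1+\xi)^i\e^{r'\xi}]<\infty$.
\end{proof}

\section{The spectral problem}\label{sec:spectral}

The convolution of a measure on $\R$ with a measure on $\R\times(0,\infty)$ is taken in the variable $w$. It commutes with $K$ and $M_j$. With $\nu_j(\mathrm du)=\e^{-ju}\nu(\mathrm du)$, the binomial formula gives
\begin{equation}\label{triangular}
M_j(KG)=\nu_j*\sum_{i=0}^j\binom ji\alpha_{j-i}\,M_iG,\qquad0\leq j<p .
\end{equation}
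The system is triangular, and $B$ enters only off the diagonal.

\subsection{Decay when the moments vanish}

Let $\cE_0$ be the set of $G\in\cE$ such that $M_jG=0$ for all $j<p$. By~\eqref{triangular} it is stable under $K$.

\begin{lem}\label{key}
For all $G\in\cE_0$ we have $\sum_{n\geq0}\|K^nG\|\leq C\|G\|$.
\end{lem}

\begin{proof}
Disintegrating $G$ with respect to $w$ and translating, we may assume that $G=\delta_0\otimes\sigma$, where $\int s^j\diff\sigma=0$ for $j<p$. Let $\sigma_0=\sigma$, and let $\sigma_{n+1}$ be the image of $\Phi*\sigma_n$ under $s\mapsto\e^{-\xi_{n+1}}s$. These random measures depend only on the $\xi_i$, and $K^nG=\E[\delta_{L_n}\otimes\sigma_n]$. It is thus enough to bound the sums of
\[
I_n=\E\Big[\e^{rL_n}\int\diff|\sigma_n|\Big]\qquad\text{and}\qquad J_n=\E\Big[\e^{rL_n}\int s^k\diff|\sigma_n|\Big].
\]

Fix $\varepsilon>0$ and choose $\Phi_\varepsilon\in C_c^\infty(\R)$ with $\|\Phi-\Phi_\varepsilon\|_{\mathrm L^1}\leq\varepsilon$. If $|\psi|\leq1$, the derivatives of $\varphi(s)=\int\psi(s+\alpha)\Phi_\varepsilon(\alpha)\diff\alpha$ up to order $p$ are bounded by a constant $C_\varepsilon$. For $y\geq0$, the value $\varphi(y_0+y)$ therefore differs from the Taylor polynomial of degree $p-1$ at $y_0$ by at most $C_\varepsilon\min(y^{p-1},y^p)\leq C_\varepsilon y^k$. Now $\sigma_n$ is a mixture of images of $\sigma$ under maps $s\mapsto y_0+\e^{-L_n}s$, and $\sigma$ annihilates the Taylor polynomials. Hence $|\langle\sigma_n,\varphi\rangle|\leq C_\varepsilon\e^{-kL_n}\|G\|$. As dilations preserve the total variation, we obtain
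\[
\int\diff|\sigma_{n+1}|\leq\varepsilon\int\diff|\sigma_n|+C_\varepsilon\e^{-kL_n}\|G\| .
\]
The inequality $(s+\alpha)^k\leq(1+\varepsilon)s^k+C_\varepsilon\alpha^k$ gives in addition
\[
\int s^k\diff|\sigma_{n+1}|\leq\e^{-k\xi_{n+1}}\Big((1+\varepsilon)\int s^k\diff|\sigma_n|+C_\varepsilon\int\diff|\sigma_n|\Big).
\]
Let $c=\E\,\e^{(r-k)\xi}=m(1+k-r)<1$. Multiplying by $\e^{rL_{n+1}}$ and taking expectations yields
\[
I_{n+1}\leq m(1-r)\big(\varepsilon I_n+C_\varepsilon c^n\|G\|\big),\qquad J_{n+1}\leq c\,\big((1+\varepsilon)J_n+C_\varepsilon I_n\big).
\]
If $\varepsilon m(1-r)<1$ and $(1+\varepsilon)c<1$, both sequences decay geometrically.
\end{proof}

\subsection{Reduction to scalar renewal equations}

Let $U_j=\sum_{n\geq0}\nu_j^{*n}$. Thus $U=U_0$ is the renewal measure of $\nu$, and $U_j=\e^{-ju}U$. For $l<p$ we set
\[
U^{(l)}=U_l*U_{l+1}*\dots*U_{p-1}.
\]
These measures depend only on $\mu$. The next proposition shows that they drive the whole solution.

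\begin{prop}\label{factor}
There are $Y_0,\dots,Y_{p-1}\in\cE$, carried by $\mathcal C=\{w\in\Gamma,\ w\geq0,\ w+\log s\geq0\}$ and independent of $n^0$, such that
\begin{equation}\label{Gfactor}
G=R+\sum_{l<p}U^{(l)}*b_l*Y_l,\qquad\|R\|\leq C\|n^0\|_W .
\end{equation}
The restriction of $G$ to $\{w+\log s\leq t\}$ belongs to $\cE$ for every $t$. The functions $y_l(t)=\cT_tY_l$ vanish for $t<0$ and satisfy $\|y_l(t)\|_V\leq C\e^{-rt}$, and
\begin{equation}\label{rhofactor}
\Big\|\rho(t)-\sum_{l<p}\int y_l(t-u)\,(U^{(l)}*b_l)(\mathrm du)\Big\|_V\leq C\e^{-rt}\|n^0\|_W .
\end{equation}
\end{prop}

\begin{proof}
Choose $\chi_0,\dots,\chi_{p-1}\in C_c((1,2))$ such that $\int s^i\chi_j\diff s=\delta_{ij}$ for $i,j<p$, and put $\Pi G=\sum_{j<p}M_jG\otimes\chi_j$. The operator $1-\Pi$ is a bounded projection of $\cE$ onto $\cE_0$. By Lemma~\ref{key}, $\mathcal R=\sum_nK^n(1-\Pi)$ is bounded on $\cE$. Define
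\[
H_j=\delta_0\otimes\chi_j+\mathcal RK(\delta_0\otimes\chi_j)\in\cE .
\]
Both $K$ and $\Pi$ preserve the measures carried by $\mathcal C$, so $H_j$ is carried by $\mathcal C$.

Replace first $G_1$ by $\delta_0\otimes\delta_{s_0}$. We compute in the space of measures carried by $\{w\geq0\}$ with the weight $\e^{-qw}(1+s)^k$, where $q$ is so large that $m(1+q)\E(1+A)^k<1$. In this space $K$ is a strict contraction and $\Pi$ is bounded. By~\eqref{triangular}, $\Pi K(1-\Pi)=0$. Applying $1-\Pi$ to $G=G_1+KG$ therefore gives
\[
(1-K)(1-\Pi)G=(1-\Pi)G_1+(1-\Pi)K\Pi G .
\]
Inverting $1-K$ and adding $\Pi G$, we find
\[
G=\mathcal RG_1+\sum_{j<p}M_jG*H_j .
\]
Again by~\eqref{triangular},
\[
M_jG=U_j*\Big(s_0^j\delta_0+\nu_j*\sum_{i<j}\binom ji\alpha_{j-i}M_iG\Big).
\]
By induction, $M_jG$ is a sum of terms $s_0^l$, with $l\leq j$, multiplied by convolution products of some $\nu_i$ and of distinct $U_i$ with $l\leq i\leq j$. The missing factors can be inserted by means of $(\delta_0-\nu_i)*U_i=\delta_0$. Hence $M_jG=\sum_{l\leq j}s_0^l\,U^{(l)}*\theta_{j,l}$, where each $\theta_{j,l}$ is a convolution polynomial in the $\nu_i$. We set $Y_l=\sum_{j\geq l}\theta_{j,l}*H_j$, which lies in $\cE$ and is carried by $\mathcal C$.

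In the general case, we translate this identity by $w_0$ and integrate it against $G_1(\mathrm dw_0,\mathrm ds_0)$. This gives~\eqref{Gfactor} with $R=\mathcal RG_1$. To justify the integration we may take $n^0\geq0$, and it suffices to check that
\begin{equation}\label{local}
\int_{u\leq t}\e^{ru}\,(U^{(l)}*b_l)(\mathrm du)<\infty\qquad\text{for all }t .
\end{equation}
If $l>r$, then $\int\e^{ru}\diff\nu_j<1$ for all $j\geq l$, so $\int\e^{ru}\diff U^{(l)}<\infty$ and Lemma~\ref{bounds} applies. If $l<r$, then $\e^{lu}U^{(l)}$ is the convolution of $U$ with a finite measure, so it is uniformly bounded on unit intervals. By~\eqref{bl} with $r'=l$, the mass of $[u,u+1]$ under $U^{(l)}*b_l$ is $O(\e^{-lu})$, and~\eqref{local} follows.

Since $Y_l$ is carried by $\mathcal C$, the bound~\eqref{local} also shows that the restrictions of $G$ belong to $\cE$. The remaining assertions follow from Lemma~\ref{bounds} and from $\cT_t(\delta_u*Y)=\cT_{t-u}Y$.
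\end{proof}

We now expand $U^{(l)}$. For a measure $\theta$ on $\R$ we write $\widehat\theta(\lb)=\int\e^{(1-\lb)u}\theta(\mathrm du)$. For $\Re\lb>1$, the transform of $U^{(l)}$ is $1/\Delta_l(\lb)$, where
\[
\Delta_l(\lb)=\prod_{j=l}^{p-1}\big(1-m(\lb+j)\big).
\]
In the half-plane $\Re\lb>1-r$, the zeros of $\Delta_0$ are the points of $\Lambda$, with orders $d(\lb)$. The zeros of $\Delta_l$ are among them, and they satisfy $\Re\lb\leq1-l$.

\begin{lem}\label{scalar}
Under the hypotheses of Theorem~\ref{main}, the set $\Lambda_r$ is finite, and as measures on the whole of $\Gamma$
\[
U^{(l)}=U_l'+\sum_{\lb\in\Lambda_r}Q_{l,\lb}(u)\,\e^{(\lb-1)u}\,\cL(\mathrm du),\qquad\int\e^{ru}\diff|U_l'|<\infty .
\]
Here $Q_{l,\lb}(u)\e^{(\lb-1)u}$ is the residue of $\e^{(\,\cdot\,-1)u}/\Delta_l$ at $\lb$. In particular $Q_{l,\lb}$ is a polynomial of degree less than $d(\lb)$, and it vanishes if $\Re\lb>1-l$.
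\end{lem}

\begin{proof}
Let $\mathcal A$ be the convolution algebra of measures on $\Gamma$ with norm $\int\e^{ru}\diff|\cdot|$, and let $\mathcal I$ be the ideal of those which are absolutely continuous with respect to $\cL$. As $r$ is admissible and $\nu_j\leq\nu$, there is an $n$ such that $\nu_j^{*n}=\nu'+\nu''$ with $\nu'\in\mathcal I$ and $\nu''$ of norm less than $1$. Then
\[
(\delta_0-\nu_j)*\sum_{i<n}\nu_j^{*i}*(\delta_0-\nu'')^{-1}=\delta_0-\nu'*(\delta_0-\nu'')^{-1}.
\]
Let $D$ be the convolution product of the $\delta_0-\nu_j$ for $l\leq j<p$, so that $\widehat D=\Delta_l$. We have found $E\in\mathcal A$ and $F\in\mathcal I$, both carried by $[0,\infty)$, such that $D*E=\delta_0-F$.

If $\Gamma=\R$, then $\widehat F(\lb)\to0$ as $|\lb|\to\infty$ in $\{\Re\lb\geq1-r\}$, by the Riemann--Lebesgue lemma. So $1/\Delta_l$ is bounded outside a compact subset of this half-plane. If $\Gamma=h\Z$, then $\Delta_l$ has period $2\ii\pi/h$ and tends to $1$ as $\Re\lb\to\infty$. In both cases $\Lambda_r$ is finite, by analyticity.

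A character of $\mathcal A$ which vanishes on $\mathcal I$ does not vanish at $D$, because it takes the value $1$ at $D*E$. Any other character restricts to a character of $\mathcal I\simeq\mathrm L^1(\Gamma)$, and so is of the form $\theta\mapsto\widehat\theta(\lb)$ with $\Re\lb=1-r$. By hypothesis it does not vanish at $D$ either. By Gelfand's theorem, $D$ has an inverse $U_l'\in\mathcal A$.

If $\Gamma=\R$ and $\varphi\in C_c^\infty(\R)$, the functions $U^{(l)}*\varphi$ and $U_l'*\varphi$ are the integrals of $\e^{(\lb-1)u}\widehat\varphi(\lb)/(2\ii\pi\Delta_l(\lb))$ over the lines $\Re\lb=2$ and $\Re\lb=1-r$ respectively. The residue theorem gives the result. If $\Gamma=h\Z$, we argue in the same way without $\varphi$, integrating over one period.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{The expansion.} We insert Lemma~\ref{scalar} in~\eqref{rhofactor}. Since $\int\e^{ru}\diff|U_l'*b_l|\leq C\|n^0\|_W$, the contribution of $U_l'$ has $V$-norm at most $C\e^{-rt}\|n^0\|_W$. The other contributions are
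\[
\int b_l(\mathrm du')\int_\Gamma y_l(t-u'-u)\,Q_{l,\lb}(u)\,\e^{(\lb-1)u}\,\cL(\mathrm du),\qquad l\leq1-\Re\lb<r .
\]
Write $u=t-u'-(t-u'-u)$ and expand $Q_{l,\lb}$ accordingly. We obtain a linear combination of the terms
\begin{equation}\label{modes}
t^i\e^{(\lb-1)t}\int(u')^{i'}\e^{(1-\lb)u'}\,y_{l,\lb,i''}(t-u')\,b_l(\mathrm du'),\qquad i+i'+i''<d(\lb),
\end{equation}
where
\[
y_{l,\lb,i''}(\tau)=\int_\Gamma(\tau-u)^{i''}\e^{(1-\lb)(\tau-u)}\,y_l(\tau-u)\,\cL(\mathrm du).
\]
This function is invariant under the translations of $\Gamma$. Its $V$-norm is bounded, because $y_l$ vanishes on $(-\infty,0)$ and decays like $\e^{-rt}$. By~\eqref{bl} with $r'=1-\Re\lb$, the integral in~\eqref{modes} has $V$-norm at most $C\|n^0\|_W$. As an operator acting on $n^0$, it is constant in $t$ and of rank at most one if $\Gamma=\R$, and it is $h$-periodic otherwise. Multiplying by $\e^t/x$ proves~\eqref{expansion}.

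The Laplace transform of the remainder in~\eqref{expansion} is holomorphic for $\Re\lb>1-r$. The transform of the term indexed by $\lb$ is meromorphic, with poles only at $\lb$ if $\Gamma=\R$, and only in $\lb+(2\ii\pi/h)\Z\subset\Lambda$ otherwise. It remains to show that no point of $\Lambda$ is missing.

\medskip
\emph{The dual eigenfunctions.} Let $\lb\in\Lambda$ with $r':=1-\Re\lb<r$, and let $j$ be such that $m(\lb+j)=1$. Then $j\leq r'$. On the polynomials of degree at most $j$, the map
\[
q\longmapsto\E\int_0^1z^\lb q\big(z(\,\cdot+A)\big)\,\mu(\mathrm dz)
\]
is triangular, with diagonal entries $m(\lb),\dots,m(\lb+j)$. So it fixes a polynomial $q\neq0$. The function $F(w,s)=\e^{(1-\lb)w}q(s)$ is then invariant under the adjoint of $K$. Define
\[
\phi_\lb(a,x)=x^\lb\,\E\Big[\int_0^1z^\lb q\big(z(x-a+A)\big)\,\mu(\mathrm dz)\,\Big|\,A>a\Big],\qquad\text{so that}\quad\phi_\lb(0,s)=s^\lb q(s).
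\]
Since $r-r'+j<k$, we have $|\phi_\lb|\leq CW$. For the same reason $|F|\leq C\e^{rw}(1+s)^k$ on $\{w+\log s\geq0\}$, a set which carries $G$.

Let $G_{\leq t}$ be the restriction of $G$ to the cells born up to time $t$. It lies in $\cE$ by Proposition~\ref{factor}. Since $K$ increases birth times, $G_{\leq t}$ is also the restriction of $G_1+KG_{\leq t}$ to these cells. Therefore $G_1+KG_{\leq t}-G_{\leq t}$ is the weighted number of daughters of the cells alive at time $t$. The formulas for $\rho^{\rm in}$ and $\cT_t$ then give
\begin{equation}\label{dual}
\e^{-\lb t}\langle n(t),\phi_\lb\rangle=\langle G_1+KG_{\leq t}-G_{\leq t},F\rangle=\langle G_1,F\rangle=\langle n^0,\phi_\lb\rangle .
\end{equation}
As $\phi_\lb\neq0$, the resolvent has a pole at $\lb$.
\end{proof}

\section{Long time behaviour}\label{sec:longtime}

\subsection{The exact rate of convergence}

\begin{proof}[Proof of Theorem~\ref{rate}]
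Take $0<r<k<\min(1,k_*)$, so that $p=1$ and $Y_0=H_0$, and choose $\chi_0\geq0$. Integration in $w$ turns $K$ into $T$. The marginal of $Y_0$ in $s$ is therefore
\[
\chi_0+\sum_{n\geq0}T^n(T\chi_0-\chi_0)=\lim_{n\to\infty}T^n\chi_0=f .
\]
Since $Y_0$ is carried by $\mathcal C$, it follows that $\cL*Y_0=\cL\otimes f$. The measure $b_0$ is the convolution of $\nu$ with the image $\theta$ of $\rho^0$ under $-\log x$, and $\cL*\nu=\cL$. So~\eqref{ninfty} can be written
\begin{equation}\label{rhoinfty}
\rho_\infty(t):=\e^{-t}x\,n_\infty(t)=\frac1\ell\int y_0(t-u)\,(\cL*b_0)(\mathrm du).
\end{equation}
In particular $\e^{-t}\|n_\infty(t)\|_x\leq C\|n^0\|_x$.

\medskip
\emph{Proof of (i).} If $r<\gamma$, Theorem~\ref{main} applies with $\Lambda_r=\{1\}$. The residue of $1/\Delta_0$ at $1$ is $1/\ell$, so the only term of the expansion is given by~\eqref{rhoinfty}. Next, since $m(0)<\infty$, dominated convergence shows that $r_*>0$ exactly when some power of $\nu$ is not singular. In that case $\kappa>0$, because $\Lambda_r$ is finite for some $r>0$.

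\medskip
\emph{Proof of (iii).} By Lemma~\ref{wellposed} and density, we may take $n^0$ continuous with compact support in $X$. If $\Gamma=h\Z$, then (i) applies. If $\Gamma=\R$, the measure $\theta$ has a continuous and compactly supported density. By the key renewal theorem~\cite[Section XI.1]{Feller}, $U*b_0=U*\theta-\theta$ is a bounded function which tends to $\langle n^0,x\rangle/\ell$ at $+\infty$. We conclude by dominated convergence in~\eqref{rhofactor}.

\medskip
\emph{Proof of (ii).} Let now $r>0$ be any number such that the total variation of $\rho(t)-\rho_\infty(t)$ is $O(\e^{-rt})$ for every $n^0=\delta_{(0,s)}$. We prove that $r\leq\gamma$. We take $n^0=\delta_{(0,1)}$ in the first two steps, and we put $h=1$ if $\Gamma=\R$.

\emph{Step 1: the tails.} No cell is older than $t$, so $\rho(t)$ gives no mass to $\{x>\e^t(x-a)\}$. Let $\sigma$ have density $f$ and be independent of $A$. By~\eqref{ninfty}, the mass given to this set by $\rho_\infty(t)$ is
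\[
\frac1\ell\,\E\,\cL\big\{u:\ \e^t\sigma<\e^{t+u}<\sigma+A\big\}\ \geq\ \frac h\ell\,\P\big(\log(1+A/\sigma)>t+h\big).
\]
Hence $\E A^{r'}\,\E\sigma^{-r'}<\infty$ for all $0<r'<r$, and so $r\leq k_*$. Since $\sigma$ has the law of $Z(\sigma+A)$, we also obtain $m(1-r')=\E Z^{-r'}<\infty$. If $\Gamma=h\Z$, this proves that $r\leq r_*$.

\emph{Step 2: the singular part.} Suppose that $\Gamma=\R$. Let $E$ be a Borel set of Lebesgue measure zero which carries the singular parts of all the $\nu^{*n}$, $n\geq0$. Let $\tau$ be the first $n$ such that $L_n\notin E$, with the convention $t_\infty=L_\infty=\infty$. The law of $L_n$ on $\{L_n\notin E\}$ is absolutely continuous, so almost surely $L_n\notin E$ for all $n\geq\tau$.

Before time $t_\tau$, the tagged cell satisfies $t-\log x\in E$, and this event has measure zero for $\rho_\infty(t)$. The $A_n$ are independent of the walk, so~\eqref{times} gives
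\[
\Psi(1)\,\P(L_{\tau-1}\geq t)\leq\P(t_\tau>t)=O(\e^{-rt}).
\]
The Markov property at the first time when $L_n\geq t$ yields
\[
U(E\cap[t,t+1])\leq U([0,1])\,\P(L_{\tau-1}\geq t)=O(\e^{-rt}).
\]
For $r'<r$, the masses of the singular parts of $\e^{r'u}\nu^{*n}$ are thus summable in $n$, and $r'$ is admissible. Hence $r\leq r_*$.

\emph{Step 3: the eigenvalues.} Suppose that $r>\min(1,\kappa)$. Since $r\leq r_*$, there is a $\lb\in\Lambda$ with $0<1-\Re\lb<r$, namely $0$ or a root of $m=1$. Apply Theorem~\ref{main} with some $r''\in(1-\Re\lb,r)$ in place of $r$, which is possible because $r\leq\min(k_*,r_*)$. Choose $s$ such that $\phi_\lb(0,s)\neq0$, and let $n^0=\delta_{(0,s)}$.

The sum in~\eqref{expansion} differs from $n_\infty(t)$ by $O(\e^{(1-r'')t})$ in the norm $\|\cdot\|_x$. A nonzero exponential polynomial cannot decay faster than all of its terms. Applying this on $\R_+$, or on each progression $t_0+h\N$ if $\Gamma=h\Z$, we see that all the terms with exponent different from $1$ vanish. So $\|n(t)-n_\infty(t)\|_W=O(\e^{(1-r'')t})$, and~\eqref{dual} gives
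\[
\e^{(\lb-1)t}\phi_\lb(0,s)=\e^{-t}\langle n_\infty(t),\phi_\lb\rangle+O(\e^{-r''t}).
\]
The first term on the right is periodic and tends to $0$, so it is zero. This contradicts $r''>1-\Re\lb$.
\end{proof}

\subsection{Other size controls}

Size control is often described by the rule that a cell born with size $s$ divides at size $\beta s+A$, where $\beta\geq0$ (see~\cite{Amir,Tanouchi}). The adder is the case $\beta=1$, and the sizer is the case $\beta=0$. Assume that $\mu$ is carried by $[\theta,\eta]\subset(0,1)$, that the density $\Phi$ is carried by $[a_1,a_2]\subset(0,\infty)$, and that
\begin{equation}\label{affine}
\beta\eta<1,\qquad(1-\beta)\,\bar s\leq a_1,\qquad\text{where}\quad\bar s=\frac{\eta a_2}{1-\beta\eta}.
\end{equation}
Birth sizes then stay in $I=[\theta a_1,\bar s]$, and $\beta s+A\geq s$ for $s\in I$. The population is defined by~\eqref{mild}, with $s+A$ replaced by $\beta s+A$, with the survival probability $\Psi(x-s)$ replaced by $\P(A>x-\beta s)$, and with the corresponding conditioning in $G_1$. The state space is the set of cells with $s\in I$ and positive survival probability. Their sizes lie in a compact subset of $(0,\infty)$.

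\begin{prop}\label{propaffine}
Under~\eqref{mass} and~\eqref{affine}, Theorem~\ref{main} holds for this model with $W=1$ and with the functions $m(\lb+j)$ replaced by $\beta^jm(\lb+j)$ in the definitions of $\Lambda$ and $d$.
\end{prop}

\begin{proof}
Since $\beta^jm(1+j-r)\leq(\beta\eta)^jm(1-r)$, we can choose an integer $k=p>r$ such that this quantity is less than $1$ for all $j\geq p$. All measures are carried by $\{s\in I\}$, and $G_1$ has compact support. The bounds of Lemma~\ref{bounds} are then immediate, and~\eqref{bl} holds for every real $r'$. The bound~\eqref{local} and the integrability of $F$ and $\phi_\lb$ are also immediate, so the conditions $r\notin\N$ and $\Re\lb\leq1-l$ are no longer needed.

In Lemma~\ref{key}, the affine maps have slope $\beta^n\e^{-L_n}$. Thus $c$ becomes $\beta^km(1+k-r)<1$, and $J_n\leq CI_n$. The system~\eqref{triangular} remains triangular, with diagonal $\nu_j=\beta^j\e^{-ju}\nu$. We still have $\nu_j\leq\nu$, which is what Lemma~\ref{scalar} uses. In Proposition~\ref{factor} we take the $\chi_j$ supported in $I$. The $Y_l$ are then carried by $\{w+\log s\geq\log(\theta a_1)\}$, and the $y_l$ vanish for $t<\log(\theta a_1)$, which is enough for~\eqref{modes}. Finally, the map on polynomials which defines $\phi_\lb$ has diagonal entries $\beta^jm(\lb+j)$, and $K$ does not decrease birth times, so~\eqref{dual} holds.
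\end{proof}

Suppose that $\beta>0$ and $r_*=\infty$. The real eigenvalues then form a decreasing sequence $1=\lb_0>\lb_1>\cdots$, defined by $\beta^jm(\lb_j+j)=1$. For equal mitosis, $\lb_j=1-j\log_2(2/\beta)$. Whatever the kernel and the noise $\Phi$, \emph{the second real eigenvalue is $0$ if and only if the control is the adder}.

\subsection{Variability in the growth rate}

We return to~\eqref{pde} and allow the growth rate to change during the cell cycle, in the spirit of~\cite{Rotenberg}. There are finitely many types, at least two, and a cell of type $i$ grows at speed $v_ix$, where the $v_i$ are positive and distinct. Types are inherited at division, and they switch according to a Markov chain $(I_t)$ with irreducible generator $Q$. The density $n_i$ solves~\eqref{pde}, with all the terms but the time derivative multiplied by $v_i$, and with the source $\sum_jQ_{ji}n_j$. Duhamel's formula gives
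\begin{equation}\label{subord}
n_j(t)=\sum_i\E_i\big[\1_{\{I_t=j\}}S_{\tau_t}n_i^0\big],\qquad\tau_t=\int_0^tv_{I_u}\diff u .
\end{equation}
Such a decoupling of growth from division was observed by Hein and Jafarpour~\cite{HJ}. Let $D=\operatorname{diag}(v_i)$, and for real $q$ let $\Theta(q)$ be the Perron eigenvalue of $Q+qD$. It is an increasing function of $q$.

\begin{prop}\label{propvar}
Assume the hypotheses of Theorem~\ref{main}, with either $\Gamma=\R$ or $\mu=2\delta_{1/2}$. Let $\Sigma$ be the union of the spectra of the matrices $Q+\lb D$, for $\lb\in\Lambda$ with $\Re\lb>1-r$. Let $\omega\notin\Re\Sigma$ satisfy $\omega>\Theta(1-r)$, and also $\omega>\max_i(Q_{ii}+v_i)$ if $\mu=2\delta_{1/2}$. Then $\Sigma$ has finitely many points $\sigma$ with $\Re\sigma>\omega$, and each of them is an eigenvalue of the dual equation. The solution is a finite sum of terms $t^i\e^{\sigma t}P_{\sigma,i}n^0$ indexed by these points, with bounded operators $P_{\sigma,i}$, up to an error of $W$-norm at most $C\e^{\omega t}\|n^0\|_W$.
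\end{prop}

\begin{proof}
We insert~\eqref{expansion} in~\eqref{subord} and use the Feynman--Kac formula
\[
\E_i\big[\1_{\{I_t=j\}}\e^{\lb\tau_t}\big]=\big(\e^{t(Q+\lb D)}\big)_{ij}.
\]
The remainder contributes $O(\e^{\Theta(1-r)t})$. If $\Gamma=\R$, the other terms involve the matrices $\p_\lb^i\e^{t(Q+\lb D)}$. These are exponential polynomials in $t$, with exponents in the spectrum of $Q+\lb D$.

For equal mitosis, $d(\lb)=1$ and $\Lambda_r\subset\{1,0,-1,\dots\}$. The term indexed by $\lb$ is the integral of $P_{\lb,0}$ against the matrix of measures on $\mathbb T=\R/h\Z$ defined by
\[
\pi_t^{ij}(\mathrm du)=\E_i\big[\1_{\{I_t=j,\ \tau_t\bmod h\,\in\,\mathrm du\}}\e^{\lb\tau_t}\big].
\]
Convolution with $\pi_t$ is a strongly continuous semigroup on vector valued $\mathrm L^1(\mathbb T)$, and the norm of a convolution operator is equivalent to the total variation of its kernel. The paths with no switch contribute an operator of norm at most $\exp(t\max_i(Q_{ii}+v_i))$. The other paths contribute an absolutely continuous measure, because the $v_i$ are distinct, and hence a compact operator. The essential growth bound is thus less than $\omega$. By~\cite[Theorem V.3.1]{EN}, up to $O(\e^{\omega t})$ in operator norm, the semigroup equals its restriction to the finitely many generalised eigenspaces with real part larger than $\omega$, each of finite dimension. Taking Fourier coefficients shows that its eigenvalues are those of the matrices $Q+(\lb+2\ii\pi n/h)D$, $n\in\Z$. This gives the expansion.

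Finally, if $(Q+\lb D)e=\sigma e$, then~\eqref{dual} and~\eqref{subord} show that $\e^{-\sigma t}\sum_je_j\langle n_j(t),\phi_\lb\rangle$ is constant.
\end{proof}

The eigenvalue $\Theta(1)$ is strictly dominant. Indeed it exceeds $\Theta(q)$ for $q<1$, and it exceeds every $Q_{ii}+v_i$. If $\Re\lb=1$ and $\lb\neq1$, the absolutely continuous part of $\tau_1$ makes each entry of $\e^{Q+\lb D}$ smaller in modulus than the corresponding entry of $\e^{Q+D}$. Switching therefore damps the oscillations of equal mitosis exponentially fast, and the eigenvalues which govern this damping are again independent of $B$.

\section{Discussion and perspectives}\label{sec:discussion}

For a linear growth rate, Theorems~\ref{main} and~\ref{rate} separate the roles of the two coefficients. The kernel $\mu$ fixes the eigenvalues. The division rate fixes the shapes and amplitudes of the modes, and it affects the rate of convergence only through the tail exponent $k_*$.

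The bound $\kappa$ has a simple meaning. If $m(\zeta)=1$, the sum of $x^\zeta$ over the population is preserved on average at each division, whatever triggers it, so its mean is proportional to $\e^{\zeta t}$. No division mechanism can remove this mode. When $\kappa\leq\min(1,k_*,r_*)$, Theorem~\ref{rate} says that the adder has no slower one. The shifted eigenvalues, on the other hand, depend on the mechanism, as Proposition~\ref{propaffine} shows. They could be used to test the adder hypothesis on the relaxation of a population without first estimating $B$.

The method uses the linearity of $g$ in an essential way. For other growth rates the label $w$ no longer performs a random walk, and the system~\eqref{triangular} does not close. The same obstruction arises when the growth rate is drawn afresh at each birth, as in~\cite{Jaf}. We do not treat these models. Small nonlinearities or variations of this kind are perturbations of the present case, for which the eigenvalues and dual eigenfunctions obtained here provide a starting point.

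\end{document}
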